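\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Proof}{\noindent {\it Proof\/}:\ }
\newcommand{\QED}{\hspace*{\fill}$\Box$}
\newcommand{\T}{{\cal T}}
\newcommand{\K}{{\cal K}}
\newcommand{\st}{{\sf st}}
\newcommand{\inst}[1]{\langle #1 \rangle}

\begin{document}
\title{A short proof of the combination theorem\\ for local theory extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Sofronie-Stokkermans: over a
$\forall\exists$ base theory, the union of two local extensions with disjoint
sets of extension symbols is local, provided that every variable in their
axioms lies below an extension symbol. The original proof translates locality
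into embeddability of partial models, forms the direct limit of an infinite
chain of such models, and translates back. We start instead from the finitely
many instances supplied by Herbrand's theorem, and discard superfluous terms
one at a time. The argument takes place among total structures, and it does
not need the original assumption that the axioms are flat and linear.
\end{abstract}

\section{Introduction}

Verification problems often involve a base theory $\T_0$ together with
additional functions described by universally quantified axioms. To test a
ground formula for satisfiability in such a setting, one would like to know in
advance which instances of the axioms are needed. When the axioms fall into
independent groups, one would also like to settle this question for each group
separately.

\paragraph{Local theory extensions.}
Givan and McAllester \cite{GM92,McA93} studied Horn theories in which proofs
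need only terms that are already present in the problem. Basin and Ganzinger
\cite{BG01} generalized this property using term orderings, and Ganzinger
\cite{Gan01} related it to the embeddability of partial algebras into total
ones. The corresponding notion for extensions of a base theory is due to
Ganzinger, Sofronie-Stokkermans and Waldmann \cite{GSW06,Sof05}. An extension
of $\T_0$ by a set $\K$ of clauses is {\em local} if, for testing a set $G$ of
ground clauses, it suffices to use those instances of $\K$ whose extension
terms already occur in $\K$ or $G$.

\paragraph{Combinations of local extensions.}
Sofronie-Stokkermans \cite{Sof08} investigated when the union of two local
extensions is local. If one of them allows partial models to be completed
without enlarging their support, she gives short direct arguments. Her main
result \cite[Theorem~19]{Sof08} needs no such completions, and assumes instead
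that $\T_0$ is a $\forall\exists$ theory. Its proof has four stages:
\begin{itemize}
\item[(1)] locality of the components is converted into embeddability of
partial models \cite[Theorem~8]{Sof08};
\item[(2)] the partial functions of one component are carried along embeddings
for the other \cite[Lemma~15]{Sof08};
\item[(3)] the two components are made total alternately, infinitely often,
and the direct limit is shown to be a model of both;
\item[(4)] embeddability is converted back into locality, by a theorem which
requires flat and linear clauses \cite[Theorem~9]{Sof08}.
\end{itemize}
Ihlemann and Sofronie-Stokkermans \cite{IS10,Ihl10} later studied combinations
for a notion of locality parameterized by a closure operator on terms. As far
as we know, all earlier proofs of the theorem go through embeddability of
partial models.

\medskip
\noindent
In this paper we prove the theorem by a finite descent. An unsatisfiable
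problem has a refutation that uses only finitely many new terms. A longest new
term starts with an extension symbol of at most one component, so the
instances of the other component do not depend on it. Locality of the first
component then allows us to drop the term. This replaces stages (3) and (4).
What is needed of stages (1) and (2) is contained in one lemma about total
models.

The ingredients have precedents. The lemma adapts the diagram argument of
\cite[Theorem~8]{Sof08}, which goes back to \cite{Gan01}, and it replaces
foreign subterms by constants as in the method of Nelson and Oppen
\cite{NO79}. Changing a subterm-closed set by one term at a time appears in
McAllester's test for locality \cite{McA93}. Our contribution is to use these
devices to prove the combination theorem directly. No result on locality is
quoted in the proof.

\medskip
\noindent {\em Structure of the paper:}\/ Sections~\ref{prelim}
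and~\ref{locality} fix notation and recall the definition of locality. The
proof is in Section~\ref{combination}. Section~\ref{consequences} recovers the
embeddability statement obtained in \cite{Sof08} and shows by examples that
the assumptions on the base theory and on the variables are needed.
Section~\ref{conclusions} concludes.

\section{Preliminaries}
\label{prelim}

\subsection{Theories and terms}

We work in first-order logic with equality. As in \cite{Sof08}, a theory is a
set of sentences, and clauses are universally quantified. Structures are total
unless called partial. The value of a ground term $t$ in a structure $M$ is
written $t^M$, and $M_{|\Pi}$ is the reduct of $M$ to a signature $\Pi$. A term
is {\em $\Sigma$-rooted} if its outermost symbol belongs to the set $\Sigma$
of function symbols. Constants count as function symbols.

The {\em diagram} ${\sf Diag}(A)$ of a structure $A$ is the set of ground
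literals true in $A$, with the elements of $A$ serving as new constants. Up to
isomorphism, every model of ${\sf Diag}(A)$ contains $A$ as a substructure.

\subsection{Two classical facts}

Besides compactness, we use the following facts.
\begin{itemize}
\item {\em Herbrand's theorem.} If a set of universal sentences, in a
signature with at least one constant, is unsatisfiable, then so is some finite
set of its ground instances. (Otherwise compactness gives a model of all
ground instances, and the values of the ground terms form a substructure
satisfying the sentences.)
\item {\em Skolemization.} Let $\T_0$ have axioms
$\forall\bar x\,\exists\bar y\,\varphi(\bar x,\bar y)$ with $\varphi$
quantifier-free. Replace each of them by
$\forall\bar x\,\varphi(\bar x,\bar s(\bar x))$, using a separate tuple
$\bar s$ of new function symbols for each axiom. The resulting universal
theory $\T_0^s$ entails $\T_0$, and every model of $\T_0$ expands to a model
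of $\T_0^s$.
\end{itemize}

\section{Locality}
\label{locality}

Let $\T_0$ be a theory with signature $\Pi_0=(\Sigma_0,{\sf Pred})$. Let
$\Sigma$ be a set of further function symbols, the {\em extension symbols},
and let $\K$ be a set of clauses over $(\Sigma_0\cup\Sigma,{\sf Pred})$. The
letter $G$ denotes a set of ground clauses over this signature enlarged by new
constants. We write $\st(\K,G)$ for the set of ground terms occurring in $\K$
or $G$, subterms included. The set $\K[G]$ consists of the instances of $\K$
whose $\Sigma$-rooted terms all lie in $\st(\K,G)$.

In a {\em weak partial model} of $\T_0$ and a set of clauses, the extension
functions may be partial, the $\Pi_0$-reduct is a model of $\T_0$, and each
clause is true under every assignment for which all its terms are defined.

\begin{defi}[\cite{Sof05,Sof08}]
The extension $\T_0\subseteq\T_0\cup\K$ is {\em local} if, for every finite
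$G$, the set $\T_0\cup\K\cup G$ is satisfiable exactly when
$\T_0\cup\K[G]\cup G$ has a weak partial model in which all terms of
$\st(\K,G)$ are defined.
\end{defi}

\noindent
In such a partial model all terms of $\K[G]\cup G$ are defined, so making the
functions total in any way gives an ordinary model. As $\K$ entails $\K[G]$,
locality therefore says that, for every finite $G$,
\[
\T_0\cup\K[G]\cup G \text{ satisfiable}
\quad\Longrightarrow\quad
\T_0\cup\K\cup G \text{ satisfiable}.
\tag{\sf L}
\]
Then ({\sf L}) holds for infinite $G$ as well: its premise passes to the
finite subsets of $G$, and compactness gives its conclusion.

For a set $\Psi$ of ground terms, possibly in a larger signature, put
\[
\K\inst{\Psi}=\{\,C\sigma \text{ ground} \mid C\in\K,\
r\sigma\in\Psi \text{ for every $\Sigma$-rooted term $r$ of $C$}\,\}.
\]
If every variable of each clause of $\K$ occurs below a symbol of $\Sigma$,
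then $\K[G]=\K\inst{\st(\K,G)}$, because $\st(\K,G)$ is closed under subterms.

\section{Combinations of local extensions}
\label{combination}

Let $\Sigma_0,\Sigma_1,\Sigma_2$ be pairwise disjoint. For $i=1,2$ let $\K_i$
be a set of clauses over $\Pi_i=(\Sigma_0\cup\Sigma_i,{\sf Pred})$. Throughout
this section we assume:
\begin{quote}
\begin{itemize}
\item[(A1)] $\T_0$ is a $\forall\exists$ theory.
\item[(A2)] Both extensions $\T_0\subseteq\T_0\cup\K_i$ are local.
\item[(A3)] In each clause of $\K_i$, every variable occurs below a symbol of
$\Sigma_i$.
\end{itemize}
\end{quote}
These are the assumptions of \cite[Theorem~19]{Sof08} with flatness and
linearity omitted. There (A1) is also stated as closure under direct limits of
embeddings; the two forms are equivalent by the Chang--{\L}o\'s--Suszko theorem
\cite[Theorem~3.2.3]{CK90}.

Let $L$ be the signature consisting of $\Pi_1$, $\Pi_2$, the Skolem symbols of
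$\T_0^s$, and a non-empty set of new constants for use in $G$.

\subsection{Preserving the values of terms}

We first show that a model of some instances of one component can be enlarged
to a model of that whole component, without changing the values of the terms
under consideration. The lemma is stated for $\K_1$ and holds symmetrically
for $\K_2$.

\begin{lem}
\label{step}
Let $\Phi$ be a subterm-closed set of ground $L$-terms containing the ground
terms of $\K_1$, and let the $L$-structure $M$ satisfy
$\T_0^s\cup\K_1\inst{\Phi}$. Then some $L$-structure $N$ satisfies
$\T_0^s\cup\K_1$, has $M_{|\Pi_0}$ as a substructure of $N_{|\Pi_0}$, and has
$t^N=t^M$ for all $t\in\Phi$.
\end{lem}
\Proof
Call a function symbol of $L$ {\em foreign} if it is not in
$\Sigma_0\cup\Sigma_1$. For each $u\in\Phi$ with a foreign root take a new
constant $c_u$, interpreted in $M$ as $u^M$. For $t\in\Phi$ let $\hat t$ arise
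from $t$ by replacing each maximal subterm $u$ with a foreign root by $c_u$.
With the elements of $M$ as further constants, put
\[
\Delta={\sf Diag}(M_{|\Pi_0})\ \cup\ \{\,\hat t\approx t^M \mid t\in\Phi\,\}.
\]
This is a set of ground unit clauses over $\Pi_1$ and new constants, and it is
true in $M$. So is $\K_1[\Delta]$: every $\Sigma_1$-rooted term of
$\st(\K_1,\Delta)$ has the form $\hat t$ with $t\in\Phi$, so by (A3) writing
$u$ back for each $c_u$ turns a clause of $\K_1[\Delta]$ into a clause of
$\K_1\inst{\Phi}$ with the same truth value. Hence ({\sf L}) gives a model $N$
of $\T_0\cup\K_1\cup\Delta$. We may assume that $M_{|\Pi_0}$ is a substructure
of $N_{|\Pi_0}$ and that $\hat t^{\,N}=t^M$ for $t\in\Phi$.

Interpret the foreign symbols in $N$ as follows. On tuples from $M$ they keep
their values in $M$. On other tuples the Skolem symbols choose witnesses,
which exist since $N\models\T_0$, and the remaining symbols take arbitrary
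values. The old witnesses are still witnesses, because quantifier-free
$\Pi_0$-formulae keep their truth values. Thus $N\models\T_0^s$.

Finally, $t^N=t^M$ follows by induction on $t=f(t_1,\dots,t_n)\in\Phi$. The
induction hypothesis gives $t^N=f^N(t_1^M,\dots,t_n^M)$. If $f$ is foreign,
this is $t^M$ by construction. Otherwise it is
$f^N(\hat t_1^{\,N},\dots,\hat t_n^{\,N})=\hat t^{\,N}=t^M$. \QED

\subsection{Removing superfluous terms}

\begin{thm}
\label{main}
Under assumptions {\rm (A1)--(A3)}, the extension
$\T_0\subseteq\T_0\cup\K_1\cup\K_2$ is local.
\end{thm}
\Proof
Let $\K=\K_1\cup\K_2$ and $\Psi_0=\st(\K,G)$, and suppose that
$\T_0\cup\K\cup G$ is unsatisfiable. By Herbrand's theorem, applied to
$\T_0^s\cup\K\cup G$, we can add finitely many ground $L$-terms to $\Psi_0$
and obtain a subterm-closed set $\Psi$ such that
\[
\T_0^s\cup\K_1\inst{\Psi}\cup\K_2\inst{\Psi}\cup G
\quad\text{is unsatisfiable.}
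\tag{$*$}
\]
Choose $\Psi$ with as few added terms as possible. We claim that
$\Psi=\Psi_0$.

If not, let $t$ be a longest term in $\Psi\setminus\Psi_0$. Then
$\Phi=\Psi\setminus\{t\}$ is subterm-closed and contains $\Psi_0$, so by
minimality there is a model
\[
M\models\T_0^s\cup\K_1\inst{\Phi}\cup\K_2\inst{\Phi}\cup G .
\]
Since $\Sigma_1$ and $\Sigma_2$ are disjoint, we may assume by symmetry that
$t$ is not $\Sigma_2$-rooted. Then $\K_2\inst{\Psi}=\K_2\inst{\Phi}$.

Let $N\models\T_0^s\cup\K_1$ be given by Lemma~\ref{step}. By (A3) and
$\Psi_0\subseteq\Phi$, every clause of $\K_2\inst{\Phi}\cup G$ arises from a
$\Pi_0$-clause by substituting members of $\Phi$ for its variables. These
terms have the same values in $N$ as in $M$, and $M_{|\Pi_0}$ is a
substructure of $N_{|\Pi_0}$, so the clause remains true in $N$. Hence $N$
satisfies $\T_0^s\cup\K_1\cup\K_2\inst{\Psi}\cup G$, contradicting $(*)$.

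Thus $\Psi=\Psi_0$, and $(*)$ says that $\T_0^s\cup\K[G]\cup G$ is
unsatisfiable. No Skolem symbol occurs in $\K[G]\cup G$, so
$\T_0\cup\K[G]\cup G$ is unsatisfiable too. This is ({\sf L}). \QED

\begin{rem}
{\em The proof applies to any family of extensions $\K_i$, $i\in I$, with
pairwise disjoint sets $\Sigma_i$. The term $t$ is $\Sigma_i$-rooted for at
most one $i$, and Lemma~\ref{step} is used for that index (or for any index,
if there is none).}
\end{rem}

\section{Embeddability and examples}
\label{consequences}

Nothing in this section is needed for Theorem~\ref{main}.

\subsection{Embeddability of partial models}

The proof in \cite{Sof08} yields, on the way, embeddings of weak partial
models of the combination into total models. These can be read off from the
theorem. A {\em weak embedding} is an embedding of $\Pi_0$-reducts which
preserves the extension functions wherever they are defined.

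\begin{cor}
Assume {\rm (A1)--(A3)} and let $\K=\K_1\cup\K_2$. Every weak partial model
$P$ of $\T_0\cup\K$ in which the ground terms of $\K$ are defined weakly
embeds into a total model of $\T_0\cup\K$.
\end{cor}
\Proof
Let $G$ consist of ${\sf Diag}(P_{|\Pi_0})$ and the equations
$f(\bar a)\approx b$ for which $f\in\Sigma_1\cup\Sigma_2$ and $f^P(\bar a)=b$.
All terms of $\st(\K,G)$ are defined in $P$, so any completion of its
functions satisfies $\T_0\cup\K[G]\cup G$. By Theorem~\ref{main} and
({\sf L}), the set $\T_0\cup\K\cup G$ has a model, and $P$ weakly embeds into
it. \QED

\medskip
\noindent
The condition on ground terms is also used, implicitly, in the proof of
\cite[Theorem~8]{Sof08}. It cannot be dropped. For extension constants
$c,d,e$, the set $\{c\approx e,\ d\approx e\}$ is a local extension of the
empty theory. It holds weakly when $e$ is undefined and $c,d$ have different
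values, and no such structure weakly embeds into a total model.

\subsection{The role of the assumptions}

\begin{ex}
{\em Assumption (A1) cannot be omitted. Let $\T_0$ be the theory of strict
linear orders that have a least or a greatest element, and let
\[
\K_1=\{x<f(x)\},\qquad \K_2=\{g(x)<x\}.
\]
Given a model $M$ of $\T_0\cup\K_1[G]\cup G$, add a least element below it and
a copy of $\mathbb N$ above it. Keep $f$ on the values $t^M$ with
$f(t)\in\st(\K_1,G)$, and send every other element to a larger one. The result
satisfies $\T_0\cup\K_1\cup G$. So the first extension is local, and
symmetrically so is the second. However, $\T_0\cup\K_1\cup\K_2$ has no model,
whereas $\T_0$ has one and $(\K_1\cup\K_2)[\emptyset]$ is empty.}
\end{ex}

\begin{ex}
{\em Assumption (A3) cannot be omitted either. Let $\T_0$ be empty,
$\K_1=\{x\approx y\}$ and $\K_2=\{f(x)\not\approx x\}$. The first extension is
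local because $\K_1\subseteq\K_1[G]$. For the second, add a new element to a
model of $\K_2[G]\cup G$, keep the values of $f$ needed in $G$, and choose the
others so as to avoid fixed points. The union is unsatisfiable, although
$(\K_1\cup\K_2)[\emptyset]$ holds in a one-element structure.}
\end{ex}

\section{Conclusions}
\label{conclusions}

We derived the combination theorem of \cite{Sof08} from Herbrand's theorem and
one lemma on diagrams. The role of each hypothesis can be seen directly.
Disjointness ensures that a term matters to at most one component, and
locality of that component makes the term dispensable. The condition on
variables keeps the instances of the other component true when the model
grows, and the $\forall\exists$ form of the base theory does the same for its
Skolem witnesses. Flatness and linearity are not needed, since the proof never
has to pass from embeddability back to locality.

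\end{document}
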